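# The Joyal–Tierney theorem for familial monads, and presheaf models for all opetopic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho Thanh and Leena Subramaniam compare set-valued presheaves with complete Segal spaces for $k$-coloured $n$-opetopic algebras when $k=1$. We prove this Quillen equivalence for generalized multicategories over an arbitrary familial monad on a presheaf category, with no finiteness or Reedy hypothesis. We also construct an equivalent model that is enriched over the Joyal model structure and, when the sorts form a direct category, has explicit fibrant objects. We then settle the opetopic problem for all $0\le k\le n$. The original statement holds exactly when $k=1$, and for every other $k$ we give an explicit presheaf model on a different category of trees.

## 1. Introduction

### Known results

Joyal and Tierney [JT] proved that the discrete-space functor is a left Quillen equivalence from quasi-categories to complete Segal spaces. Analogues are due to Cisinski and Moerdijk for operads [CM] and to Ara for $\Theta_n$ [Ar].

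Let $\Lambda_{k,n}$ be the category of free $k$-coloured $n$-opetopic algebras on opetopes [HL1]. The main theorem of [HL3] is a Quillen equivalence
$$\mathrm{Psh}(\Lambda_{1,n})\rightleftarrows \mathrm{Sp}(\Lambda_{1,n})_{\rm Rezk}.$$
The thesis [LS] proves a rigidification theorem for opetopic Segal spaces.

On the space-valued side, Chu, Haugseng and Heuts [CHH] compare layered and arbitrary trees for symmetric operads. Blom, Loubaton and Ruit [BLR, Theorem D] identify the operad-like structures over any algebraic pattern, such as virtual double $\infty$-categories, with complete Segal presheaves on layered trees.

On the set-valued side, Fujii and Lack [FL] introduce $T$-simplicial objects for any monad $T$ and prove a strict nerve theorem. Haderi and Ünlü [HÜ] had treated the free monoid monad. They defined *quasi-operads* and asked for a model structure having them as fibrant objects.

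### New results

A monad $(T,\eta,\mu)$ on $\mathrm{Psh}(C)$, with $C$ small, is *familial* if $\eta$ and $\mu$ are cartesian and
$$TX(c)\cong\coprod_{o\in T1(c)}\mathrm{Hom}(A_o,X)$$
for some presheaves $A_o$, the *arities*. Examples are all polynomial monads on $\mathrm{Set}/I$, the free category monad on graphs, the free strict $\omega$-category monad, and all the opetopic monads.

We attach three categories to $T$:

- $\Lambda_T$, the free $T$-multicategories on trees;
- $\Delta_T$, the layered trees;
- $\Theta_T$, the free $T$-algebras on arities.

Give the category $\mathrm{Sp}(A)$ of simplicial presheaves its injective model structure. Say that a left Bousfield localization $\mathrm{Sp}(A)_S$ *has a presheaf model* if $\mathrm{Psh}(A)$ has a combinatorial model structure, with the monomorphisms as cofibrations, for which
$$\mathrm{disc}:\mathrm{Psh}(A)\rightleftarrows\mathrm{Sp}(A)_S:(-)_0$$
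is a Quillen equivalence. Such a structure is unique, because disc creates its weak equivalences.

**Theorem A.** *Let $T$ be any familial monad on $\mathrm{Psh}(C)$.*

1. *$\mathrm{Sp}(\Lambda_T)_{\rm Rezk}$ and $\mathrm{Sp}(\Delta_T)_{\rm Rezk}$ have presheaf models.*
2. *There is a commutative square of left Quillen equivalences*
$$\begin{array}{ccc}\mathrm{Psh}(\Lambda_T)&\longrightarrow&\mathrm{Sp}(\Lambda_T)_{\rm Rezk}\\ \downarrow&&\downarrow\\ \mathrm{Psh}(\Delta_T)&\longrightarrow&\mathrm{Sp}(\Delta_T)_{\rm Rezk}.\end{array}$$
3. *The model category $\mathrm{Psh}(\Delta_T)$ is enriched over the Joyal model structure.*
4. *If $C$ is direct, the fibrant objects of $\mathrm{Psh}(\Delta_T)$, and the fibrations between them, are characterized by lifting against the explicit maps (3) below. If $C$ is discrete, an object is fibrant exactly when it fills inner horns.*

We call the fibrant objects of $\mathrm{Psh}(\Delta_T)$ *$T$-quasicategories*.

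**Theorem B.** *The model category $\mathrm{Sp}(\Theta_T)_{\rm Segal}$ of homotopy-coherent $T$-algebras is Quillen equivalent to a left Bousfield localization of $\mathrm{Psh}(\Delta_T)$. If $C$ is direct, the fibrant objects of this localization are the $T$-quasicategories that also fill last horns.*

Write $Z^n_k$ for the monad of $k$-coloured $n$-opetopic algebras.

**Theorem C.** *Let $n\ge1$ and $0\le k\le n$.*

1. *$\mathrm{Sp}(\Lambda_{k,n})_{\rm Rezk}$ has a presheaf model if and only if $k=1$. For $k\ne1$, no model structure on $\mathrm{Psh}(\Lambda_{k,n})$ with the monomorphisms as cofibrations even makes disc left Quillen.*
2. *For every $k$, $\mathrm{Sp}(\Lambda_{k,n})_{\rm Rezk}$ is Quillen equivalent to a left Bousfield localization of $\mathrm{Psh}(\Delta_T)$, as follows.*
   - *For $k\ge1$, take $T=Z^{n-1}_{k-1}$. The fibrant objects are the $T$-quasicategories that are Kan complexes at every opetope of dimension $\le n-2$.*
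   - *For $k=0$, take $T=Z^n_0$. The fibrant objects are those of Theorem B.*

For $T=Z^{n-1}_0$, the top row of Theorem A is the Quillen equivalence of [HL3]. Theorem A also gives the model structure for quasi-operads (Corollary 7). For the free category monad it gives a quasi-categorical model of virtual double $\infty$-categories.

For finitary polynomial monads, the top row and Theorem B are close to what one gets by slicing dendroidal results [CM, He]. Those results do not cover general $C$ or infinite arities. We describe fibrant objects on $\Delta_T$ only, and we do not study the coherent nerve of [HÜ].

Our proofs are independent of [HL3]. This matters even for $k=1$: the lemma there that a monic unit $X\to MvX$ is inner anodyne fails for $\partial\Delta^3\subset\Delta^3$. Lemma 8 below is our substitute.

## 2. Two formal lemmas

Let $\mathcal P(A)$ be the $\infty$-category of presheaves of spaces, presented by $\mathrm{Sp}(A)$. The inclusion $\mathrm{Psh}(A)\subset\mathcal P(A)$ preserves limits, coproducts, filtered colimits, and pushouts along monomorphisms.

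An *$S$-equivalence* is a map inverted by the localization of $\mathcal P(A)$ at the set $S$. These maps satisfy two-out-of-three and are stable under pushouts, colimits and transfinite composition. Left Kan extensions $u_!$ are always taken in $\mathcal P$. A *trivial fibration* is a map with the right lifting property against all monomorphisms.

The first lemma is a form of Cisinski's simplicial completion argument [Ci], also used in [Ar].

**Lemma 1.** *The following are equivalent.*

- (a) *$\mathrm{Sp}(A)_S$ has a presheaf model.*
- (b) *Some model structure on $\mathrm{Psh}(A)$ with the monomorphisms as cofibrations makes disc left Quillen.*
- (c) *Every trivial fibration of $\mathrm{Psh}(A)$ is an $S$-equivalence.*
- (d) *There is a monomorphism $1\sqcup1\to E$ in $\mathrm{Psh}(A)$ such that $E\times a\to a$ is an $S$-equivalence for all $a\in A$.*

*Proof.* Clearly (a) implies (b), and (b) implies (c) by Ken Brown's lemma. For (c)⇒(d), take the subobject classifier.

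Assume (d). By taking colimits, $E\times X\to X$ is an $S$-equivalence for every $X$. A trivial fibration $q:X\to Y$ has a section $s$. Lifting against $X\sqcup X\to E\times X$ gives a map $E\times X\to X$ with ends $\mathrm{id}$ and $sq$. So $s$ and $q$ become inverse after localization, which gives (c).

Assume (c). The $S$-equivalences of $\mathrm{Psh}(A)$ are the preimage under disc of the weak equivalences of a combinatorial model category. They therefore form an accessible class, closed under retracts and two-out-of-three. This class contains the trivial fibrations, and its monomorphisms are stable under pushout and transfinite composition. Smith's theorem [Be, 1.7, 1.15, 1.18] gives a model structure with these weak equivalences. The functor disc is left Quillen and reflects weak equivalences.

By [Ho, 1.3.16], it remains to show that $\mathrm{disc}(Z_0)\to Z$ is an $S$-equivalence for fibrant $Z$. Since $Z$ is injectively fibrant, each vertex map $Z_m\to Z_0$ is a trivial fibration of presheaves. So each degeneracy $Z_0\to Z_m$ is an $S$-equivalence. Now take the homotopy colimit over $[m]\in\Delta^{\rm op}$. ∎

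The second lemma abstracts the strategy of [CHH].

**Lemma 2.** *Let $u:B\to A$ be a functor, and let $S_A,S_B$ be sets of maps in $\mathcal P(A),\mathcal P(B)$. Suppose that:*

- (i) *$u^*$ sends $S_A$ to $S_B$-equivalences;*
- (ii) *$u_!$ sends $S_B$ to $S_A$-equivalences;*
- (iii) *$b\to u^*u(b)$ is an $S_B$-equivalence for all $b\in B$;*
- (iv) *$u^*$ detects equivalences between $S_A$-local objects.*

*Then $u^*:\mathrm{Sp}(A)_{S_A\cup R}\to\mathrm{Sp}(B)_{S_B\cup u^*R}$ is a left Quillen equivalence for every set of maps $R$.*

*Proof.* The functor $u^*$ is left Quillen for the injective structures, and hence for their localizations by (i). By (i) and (ii), the adjunction $u^*\dashv u_*$ restricts to the $S_A$-local and $S_B$-local objects. Its counit at $Z$, evaluated at $b$, is $\mathrm{Map}(u^*u(b),Z)\to Z(b)$. This is invertible by (iii), and then the unit is invertible by (iv). Finally, $u_*Z$ is $R$-local exactly when $Z$ is $u^*R$-local. ∎

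Let $J$ be the nerve of the free-standing isomorphism, and let $I^n\subset\Delta^n$ be the spine. We use these standard facts [JT, Lu].

- The Joyal model structure is cartesian. A map to a quasi-category is a fibration exactly when it lifts against inner horns and $\{0\}\to J$.
- The core (maximal Kan subcomplex) functor on quasi-categories is a right adjoint. It sends Joyal fibrations to Kan fibrations and preserves equivalences.
- For $0<i<n$, the inclusion $I^n\subset\Lambda^n_i$ is a finite composite of pushouts of inner horns of dimension $<n$. (Fill the two outer faces, and then the remaining faces one at a time.)

## 3. $T$-simplicial objects

### Definitions

Since $\eta$ is cartesian, it is monic. So $\mathrm{Psh}(C)$ is a subcategory of the Kleisli category $\mathrm{Kl}(T)$; call its maps *pure*. The functor $T$ preserves pullbacks, and hence monomorphisms.

A map $g:V\to TV'$ is *generic* if every map $V\to TX$ inducing the same map $V\to T1$ equals $Tf\circ g$ for a unique $f$. Every $o:V\to T1$ is induced by a generic map: take for $V'$ the colimit in $\mathrm{Psh}(C)$ of the $A_{o(v)}$ over the elements $v$ of $V$. Generic maps form a subcategory of $\mathrm{Kl}(T)$, because $\eta$ and $\mu$ are cartesian [We].

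A *$T$-simplicial object* is a functor $X:\Delta^{\rm op}\to\mathrm{Kl}(T)$ such that $\alpha^*$ is pure whenever $\alpha(0)=0$. Morphisms are natural transformations with pure components. This is the definition of [FL] with the order of vertices reversed. All degeneracies and faces are pure except $d_0:X_m\to TX_{m-1}$. Colimits are computed levelwise.

Elements of $X_m(c)$ are *$m$-simplices of sort $c$*. We call $0$-simplices *colours* and $1$-simplices *operations*. An operation $x$ has *output* $d_1x$ and *inputs* $d_0x$. The *root colour* and *root operation* of a simplex are its restrictions to $\{0\}$ and $\{0,1\}$. The natural *shape* maps $\mathrm{sh}:X_m\to T^m1$ are defined recursively by $\mathrm{sh}=T(\mathrm{sh})\circ d_0$.

The Eilenberg–Zilber lemma holds in $X$. Indeed, $X_\bullet(c)$ lies in the ordinary simplicial set $TX_\bullet(c)$, and if $x\in X$ equals $s_jy$ there, then $y=d_{j+1}x$ belongs to $X$.

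For a simplicial set $K$, put $(K\otimes X)_m=\coprod_{K_m}X_m$.

### Chains and layered trees

A *chain* of length $n$ is a functor $V:[n]\to\mathrm{Kl}(T)$. Its *shape* is the composite $V_0\to TV_1\to\dots\to T^nV_n\to T^n1$. It is *generic* if all its maps are generic. By successive generic factorization, every map $W\to T^n1$ is the shape of an essentially unique generic chain with $V_0=W$.

For a simplicial set $K$ over $\Delta^n$, define a $T$-simplicial object by
$$K[V]_m=\coprod_{\sigma\in K_m}V_{\sigma(0)},$$
where $\sigma(0)\in[n]$ is the image of the initial vertex of $\sigma$. An operator $\beta$ sends the summand $\sigma$ to the summand $\beta^*\sigma$ by the corresponding map of $V$. The functor $K\mapsto K[V]$ preserves colimits and monomorphisms, and $L\otimes K[V]=(L\times K)[V]$. If $K\to\Delta^n$ factors through $\alpha:\Delta^m\to\Delta^n$, then $K[V]=K[V\alpha]$.

A *layered tree* of height $n$ is a generic chain $t$ of length $n$ whose root $t_0$ is a representable $c$. It is determined by $c$ and its shape $\tau\in T^n1(c)$. We also write $t$ for $\Delta^n[t]$, and $e_c$ for the layered tree of height $0$. Let $\Delta_T$ be the full subcategory of $T$-simplicial objects on the layered trees.

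For any chain $V$ and element $v:c\to V_0$, let $t_v$ be the layered tree with the shape of $v$. By genericity, $v$ extends uniquely to a pure map of chains $t_v\to V$.

**Lemma 3.** *For a generic chain $V$ of length $n$, maps $\Delta^n[V]\to X$ correspond to maps $V_0\to X_n$ over $T^n1$. The category of $T$-simplicial objects is equivalent to $\mathrm{Psh}(\Delta_T)$, with $X_n(c)=\coprod_\tau X(c,\tau)$.*

*Proof.* Write $g_i:V_i\to TV_{i+1}$ for the maps of $V$. Given $x^0:V_0\to X_n$ over $T^n1$, genericity successively gives unique maps $x^{i+1}:V_{i+1}\to X_{n-i-1}$ with $d_0x^i=T(x^{i+1})g_i$. They preserve shapes, by uniqueness. On a summand $\alpha$ with $\alpha(0)=i$, use the map $(\alpha-i)^*x^i$. The defining equations of the $x^i$ show that this is a morphism, and the only one extending $x^0$.

Thus the functors $\mathrm{Hom}(t,-)$ preserve colimits and are jointly conservative. A cocomplete category with such a set of objects is the presheaf category on them. ∎

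In particular $K\otimes X=(K\otimes1)\times X$. So $K\otimes-$ extends to a colimit-preserving endofunctor of $\mathcal P(\Delta_T)$; compare the tensoring in [CH].

### Cells

For a subpresheaf $U\subset V_0$, let $V|U$ be the chain obtained by replacing $V_0$ with $U$. For $K\subset L$ over $\Delta^n$, consider the inclusion
$$\iota(K\subset L;V,U):\quad K[V]\cup L[V|U]\ \subset\ L[V].$$
The map $K[V]\to K[V]\cup L[V|U]$ is a pushout of $K[V|U]\to L[V|U]$. Hence
$$\iota(K\subset L;V,U)\text{ is an }S\text{-equivalence if }K[V]\to L[V]\text{ and }K[V|U]\to L[V|U]\text{ are.}\tag{1}$$

Let $K$ be $\partial\Delta^n$, or $\Lambda^n_i$ with $0<i\le n$. Every simplex of $\Delta^n$ outside $K$ starts at $0$. So, naturally in $V$,
$$\Delta^n[V]_m=K[V]_m\ \sqcup\coprod_{\Delta^n_m\setminus K_m}V_0.\tag{2}$$

**Lemma 4.** *Let $X\subset Y$, and let $W$ be a subpresheaf with $X_m\subset W\subset Y_m$. Let $K$ be $\partial\Delta^m$, or $\Lambda^m_i$ with $i>0$. Suppose that:*

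1. *$d_jW\subset X_{m-1}$ for each face $j$ of $K$, where for $j=0$ this means $d_0W\subset TX_{m-1}$;*
2. *the nondegenerate simplices of $Y$ outside $X$ are listed, without repetition, by the $w\in W\setminus X_m$ and, if $K$ is a horn, their faces $d_iw$.*

*Then $X\to Y$ is a pushout of $\iota(K\subset\Delta^m;V,X_m)$, where $V$ is the generic chain of shape $\mathrm{sh}:W\to T^m1$.*

*Proof.* Lemma 3 gives a map $\Delta^m[V]\to Y$. By the first hypothesis and genericity, it sends the domain of $\iota$ into $X$. By (2), the pushout adds the pairs $(\alpha,w)$ with $\alpha\notin K$ and $w\in W\setminus X_m$. Each such $\alpha$ is a surjection or, for a horn, a surjection followed by the $i$th coface. By the second hypothesis and Eilenberg–Zilber, these pairs map bijectively onto $Y\setminus X$. ∎

Filtering by dimension, it follows that every monomorphism is a countable composite of pushouts of maps $\iota(\partial\Delta^m\subset\Delta^m;V,U)$.

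### Segal and Rezk conditions

The *Segal* localization of $\mathrm{Sp}(\Delta_T)$ inverts the spines $I^n[t]\to t$. The *Rezk* localization also inverts the maps $J\otimes e_c\to e_c$.

Put $X^{(1)}=X_1$ and $X^{(n)}=X_1\times_{TX_0}TX^{(n-1)}$. By genericity and induction, $\mathrm{Hom}(I^n[t],X)$ is the set of elements of $X^{(n)}$ with the shape of $t$. So a discrete $X$ is Segal exactly when
$$X_n\cong X_1\times_{TX_0}TX_{n-1}\qquad(n\ge2).$$
By the nerve theorem of [FL], these objects are the *$T$-multicategories*.

## 4. The model structure on layered trees

**Lemma 5.** *Fix $0<i\le n$. Suppose $\Lambda^n_i[t]\to t$ is an $S$-equivalence for all layered trees of height $n$. Then so is $\Lambda^n_i[V]\to\Delta^n[V]$ for all chains $V$ of length $n$.*

*Proof.* Take colimits in $\mathcal P(\Delta_T)$ over the elements $v$ of $V_0$, and form the square
$$\begin{array}{ccc}\operatorname{colim}_v\Lambda^n_i[t_v]&\to&\operatorname{colim}_v\Delta^n[t_v]\\ \downarrow&&\downarrow\\ \Lambda^n_i[V]&\to&\Delta^n[V].\end{array}$$
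In $\mathcal P(C)$, the presheaf $V_0$ is the colimit of its representable elements. So by (2), in each degree both horizontal maps are inclusions of summands with the same complement. Hence the square is a pushout. ∎

The vertical maps in this square need not be equivalences. Working with the pushout is what lets us avoid hypotheses on $C$ and on the arities.

**Proposition 6.** *For every chain $V$, the functor $K\mapsto K[V]$ sends inner anodyne maps to Segal equivalences, and Joyal equivalences to Rezk equivalences.*

*Proof.* We treat the inner horns $\Lambda^n_i\subset\Delta^n$ for all chains at once, by induction on $n$. For a layered tree $t$, the map $I^n[t]\to\Lambda^n_i[t]$ is a Segal equivalence by the inductive hypothesis. So is $\Lambda^n_i[t]\to t$, by two-out-of-three. Lemma 5 completes the step.

Every map $J\to\Delta^n$ is constant, say at $i$. The image of $\{0\}\to J$ is then the colimit of the maps $e_c\to J\otimes e_c$ over the elements of $V_i$. So it is a Rezk equivalence.

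Now regard $K\mapsto K[V]$ as a left adjoint $\mathrm{sSet}_{\rm Joyal}/\Delta^n\to\mathrm{Sp}(\Delta_T)_{\rm Rezk}$. It preserves cofibrations. By the two preceding paragraphs, its right adjoint sends fibrations between fibrant objects to Joyal fibrations. These two properties make it left Quillen [Du, A.2]. All objects are cofibrant, so it preserves weak equivalences. ∎

**Proof of Theorem A(1) for $\Delta_T$, and of A(3).** Let $K\to L$ be a Joyal equivalence. Since $K\otimes t=(K\times\Delta^n)[t]$, Proposition 6 shows that $K\otimes t\to L\otimes t$ is a Rezk equivalence. By taking colimits, so is $K\otimes X\to L\otimes X$ for every $X$. In particular Lemma 1(d) holds with $E=J\otimes1$.

For any $K$, Proposition 6 also shows that $K\otimes-$ sends the spines and the maps $J\otimes e_c\to e_c$ to Rezk equivalences. It therefore preserves all Rezk equivalences. A pushout-product of monomorphisms for $\otimes$ is a monomorphism. By two-out-of-three, it is acyclic if either factor is. ∎

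We write $\underline{\mathrm{Hom}}(A,X)_m=\mathrm{Hom}(\Delta^m\otimes A,X)$ for the enrichment.

### Fibrant objects

Suppose $C$ is *direct*: its objects have ordinal degrees, and non-identity maps strictly raise degree. Let $\partial c\subset c$ consist of the non-identity maps. For a layered tree $t$ of height $n$ with root $c$, put
$$\partial t=\partial\Delta^n[t]\cup\Delta^n[t|\partial c],\qquad \Lambda_it=\Lambda^n_i[t]\cup\Delta^n[t|\partial c].$$
For $n\geq 1$, the *last horn* is $\Lambda_nt\subset t$. The maps in Theorem A(4) are
$$\Lambda_it\subset t\quad(0<i<n),\qquad\qquad \iota(\{0\}\subset J;\,e_c,\partial c)\quad(c\in C).\tag{3}$$

Adjoin the elements of $V_0\setminus U$ one at a time, in order of degree. By (2), this exhibits $\iota(\Lambda^n_i\subset\Delta^n;V,U)$, for $i>0$, as a transfinite composite of pushouts of the maps $\Lambda_it_v\subset t_v$. The same argument applies to boundaries, and to $\{0\}\subset J$ with a chain of length $0$.

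**Proof of Theorem A(4).** The maps (3) are acyclic cofibrations, by Proposition 6 and (1). Conversely, suppose that $q:X\to Y$ and $Y\to1$ lift against (3). We show that $q$ is a fibration.

*Step 1: $q$ lifts against $\iota(K\subset L;V,U)$ whenever $K\subset L$ is a Joyal equivalence.*

Let $R_V$ be right adjoint to $K\mapsto K[V]$. The lifting problem transposes to one for $K\subset L$ against
$$R_VX\longrightarrow R_{V|U}X\times_{R_{V|U}Y}R_VY.\tag{4}$$
For an inner horn over $\alpha:\Delta^m\to\Delta^n$, the map $\iota$ is an identity if $\alpha(0)>0$. If $\alpha(0)=0$, it is $\iota(\Lambda^m_i\subset\Delta^m;V\alpha,U)$. Similarly, for $\{0\}\subset J$ over a vertex, $\iota$ is either an identity or $\iota(\{0\}\subset J;V_0,U)$. By the cell decompositions above, (4) lifts against inner horns and against $\{0\}\to J$.

For every chain $W$, the maps $R_WX\to R_WY\to\Delta^n$ are inner fibrations, by the same decompositions with $U=\emptyset$. So the target of (4) is a quasi-category, and (4) is a Joyal fibration.

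*Step 2: for each monomorphism $A\to B$, the map*
$$\underline{\mathrm{Hom}}(B,X)\to\underline{\mathrm{Hom}}(A,X)\times_{\underline{\mathrm{Hom}}(A,Y)}\underline{\mathrm{Hom}}(B,Y)\tag{5}$$
*is a Joyal fibration.*

It suffices to treat $\iota(\partial\Delta^n\subset\Delta^n;V,U)$. Its pushout-product with an acyclic cofibration $g$ of simplicial sets is $\iota(g';V,U)$, where $g'$ is the pushout-product of $g$ with $\partial\Delta^n\subset\Delta^n$. So Step 1 applies.

The same holds for $X\to1$ and $Y\to1$. In particular, all the simplicial sets in (5) are quasi-categories.

*Step 3: the functor $F_X(A)=\operatorname{core}\underline{\mathrm{Hom}}(A,X)$ inverts Rezk equivalences.*

Let $Z\in\mathcal P(\Delta_T)$ be the restriction of $F_X$ to layered trees. There is a natural map
$$F_X(A)\to\lim_{t\to A}Z(t)=\mathrm{Map}(A,Z),$$
which is an equivalence for representable $A$. By Step 2, both sides send coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms to homotopy limits.

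Every $A$ is built by attaching one cell $\partial t\subset t$ for each of its nondegenerate simplices. Order cells lexicographically by height and degree of the root. All cells of $\partial t$ are then smaller than $t$. By induction, the comparison map is an equivalence for every $\partial t$, and hence for every $A$.

The inner fibration $R_VX\to\Delta^n$ is a Joyal fibration, since $[n]$ has no non-identity isomorphisms. Hence $\underline{\mathrm{Hom}}(L[V],X)\to\underline{\mathrm{Hom}}(K[V],X)$ is a trivial fibration for every Joyal-acyclic $K\subset L$. So $F_X$ inverts the spines and the maps $e_c\to J\otimes e_c$. Thus $Z$ is Rezk-local, which proves the step.

*Step 4.* Let $A\to B$ be an acyclic cofibration. By Step 2, the map of cores induced by (5) is a Kan fibration. By Step 3 for $X$ and $Y$, it is an equivalence. So it is surjective on vertices, and $q$ lifts against $A\to B$.

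Finally, if $C$ is discrete, the second family in (3) consists of the split monomorphisms $e_c\to J\otimes e_c$. Every map $X\to1$ lifts against these. ∎

**Corollary 7.** *Operadic simplicial lists carry a combinatorial, Joyal-enriched model structure whose cofibrations are the monomorphisms and whose fibrant objects are the quasi-operads.*

*Proof.* Take $T$ to be the free monoid monad. Up to reversal of vertices, $T$-simplicial objects are the operadic simplicial lists of [HÜ]. By definition, $X$ is a quasi-operad if $TX_\bullet$ is a quasi-category.

The shape map sends $TX_\bullet$ to the nerve of the opposite of the category of finite ordinals. An $n$-simplex of this nerve is a list $t^1,\dots,t^r$ of layered trees. A lift of it over $K\subset\Delta^n$ is a map $\coprod_jK[t^j]\to X$. Inner horns in a nerve have unique fillers. So $TX_\bullet$ is a quasi-category exactly when $X$ fills all inner horns $\Lambda_it$. ∎

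## 5. Arbitrary trees

### Free multicategories are homotopically free

Let $M$ be a $T$-multicategory, and let $Q\subset M_1$ be a subpresheaf containing the identities. Call the non-identity elements of $Q$ *generators*. Let $\langle Q\rangle\subset M$ consist of the colours, the elements of $Q$, and their degeneracies.

**Lemma 8.** *Suppose that:*

- (a) *$d_1$ is a bijection from the $2$-simplices whose root operation is a generator onto the non-identity operations;*
- (b) *there are subpresheaves $\emptyset=B^{-1}\subset B^0\subset\dots\subset B^r=M_0$ such that every non-identity operation with output in $B^l$ has inputs in $TB^{l-1}$.*

*Then $\langle Q\rangle\to M$ is a Segal equivalence.*

*Proof.* Call a simplex *special* if its root operation is a generator. For $m\ge2$, the Segal condition and cartesianness of $\mu$ give
$$M_m\cong M_2\times_{T^2M_0}T^2M_{m-2}\cong M_2\times_{TM_0}TM_{m-2}\cong M_2\times_{M_1}M_{m-1}.$$
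The composite sends $x$ to $(x|_{\{0,1,2\}},d_1x)$. By (a), $d_1$ is therefore a bijection from the special $m$-simplices to the $(m-1)$-simplices with non-identity root operation. Write $y\mapsto\hat y$ for its inverse. Since $\eta$ is cartesian, the Segal condition also shows that a simplex with identity root operation lies in the image of $s_0$.

Let $M^l$ consist of the simplices with root colour in $B^l$. It is a subobject by (b). Fix $l\ge0$. For $m\ge1$, let $X^m$ consist of the following simplices and their degeneracies:

- the simplices of $\langle Q\rangle\cup M^{l-1}$;
- the simplices of $M^l$ of dimension $<m$;
- the special $m$-simplices of $M^l$.

This collection is closed under faces. It is also closed under restriction along maps of $C$. Indeed, a restriction of a special simplex of $M^l$ is either special or has identity root operation. In the latter case its root colour equals the input of that operation, which lies in $B^{l-1}$ by (b).

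So $X^m$ is a subobject. We have $X^1=\langle Q\rangle\cup M^{l-1}$ and $\bigcup_mX^m=\langle Q\rangle\cup M^l$.

For $m\ge2$, we apply Lemma 4 to $X^{m-1}\subset X^m$ and the horn $\Lambda^m_1$. Let $W$ be the union of $X^{m-1}_m$ and the special $m$-simplices of $M^l$. It is a subpresheaf by the argument just given. Take $w\in W\setminus X^{m-1}_m$.

- For $j\ge2$, the face $d_jw$ is special, so it lies in $X^{m-1}$. By (b), $d_0w\in TM^{l-1}_{m-1}$.
- The simplex $w$ is nondegenerate. Otherwise $w=s_jy$ with $j\ge1$ and $y$ special, so $w\in X^{m-1}$.
- The face $d_1w$ is nondegenerate. Otherwise $d_1w=s_jy$ with $j\ge1$, and uniqueness gives $w=s_{j+1}\hat y$.
- The face $d_1w$ is not in $X^{m-1}$. It has the same root colour as $w$, so it is not in $M^{l-1}$. If it were in $X^{m-1}$, it would therefore be special, and uniqueness would give $w=s_1d_1w$.

The map $w\mapsto d_1w$ is injective. Moreover, a nondegenerate $(m-1)$-simplex $y$ of $M^l$ outside $X^{m-1}$ equals $d_1\hat y$, with $\hat y\in W\setminus X^{m-1}_m$. So Lemma 4 applies.

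By Proposition 6 and (1), $X^{m-1}\to X^m$ is a Segal equivalence. Compose over $m$ and then over $l$. ∎

### The category $\Lambda_T$

A *$T$-graph* is a span $G_0\leftarrow G_1\to TG_0$. These are the presheaves on a category $\mathbb G$ whose objects are the *edges* $c\in C$ and the *corollas* $(c,o)$ with $o\in T1(c)$. The corolla has $G_1=c$ and $G_0=c\sqcup A_o$.

Let $j:\mathbb G\to\Delta_T$ send these objects to the layered trees of heights $0$ and $1$. Then
$$(j_!G)_m=G_0\sqcup\coprod_{[m]\twoheadrightarrow[1]}G_1,\tag{6}$$
because both sides preserve colimits on $\mathcal P(\mathbb G)$ and agree naturally on representables. In particular, $j_!G$ is discrete for every $T$-graph $G$.

A *tree* consists of presheaves $V_0,\dots,V_r$ with $V_0$ representable, coproduct summands $R_i\subset V_i$ for $i<r$, and generic maps $R_i\to TV_{i+1}$. We view it as the $T$-graph with $G_0=\coprod V_i$ and $G_1=\coprod R_i$. For finitary polynomial monads these are the usual $T$-trees. Taking $R_i=V_i$ associates a tree $G_t$ to each layered tree $t$, and $j_!G_t=I^n[t]$ by (6).

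The free multicategory $M=FG$ on a tree has
$$M_0=G_0,\qquad M_1=G_0\sqcup(G_1\times_{TG_0}TM_1),\tag{7}$$
with the usual recursive composition [Le, Appendix D]. Here (7) expresses the operations with output in $V_i$ in terms of those with output in $V_{i+1}$. So the construction, its axioms and its universal property all follow by finite descending induction on $i$, with no finiteness assumption on $T$.

Lemma 8 applies with $Q=G_0\sqcup G_1$ and $B^l=\coprod_{i\ge r-l}V_i$. Hence
$$j_!G=\langle Q\rangle\longrightarrow FG\quad\text{is a Segal equivalence.}\tag{8}$$

Let $\Lambda_T$ have trees as objects, and multicategory maps $FG\to FG'$ as morphisms. Let $h:\mathbb G\to\Lambda_T$ be the evident functor. For a multicategory $M$, let $NM=\mathrm{Hom}(-,M)\in\mathrm{Psh}(\Lambda_T)$ be its nerve.

The *Segal* localization of $\mathrm{Sp}(\Lambda_T)$ inverts the spines $h_!G\to NFG$. The *Rezk* localization also inverts the maps $N(J\otimes e_c)\to Ne_c$. Here $J\otimes e_c$ is the multicategory generated by an isomorphism of sort $c$.

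**Proof of Theorem A(1) and A(2).** For any multicategory $M$,
$$\mathrm{Hom}(t,M)=\mathrm{Hom}(j_!G_t,M)=\mathrm{Hom}(FG_t,M).$$
So $u(t)=FG_t$ defines a functor $u:\Delta_T\to\Lambda_T$ with $uj=h$ and $u^*NM=M$. We check the conditions of Lemma 2 for the two sets of spines.

(i) Consider $j_!G\to u^*h_!G\to FG$. The first map is the colimit of the maps $j(e)\to Fe$ over the elements $e\to G$, so it is a Segal equivalence by (8). The composite is one by (8) too. Hence so is the second map.

(ii) The functor $u_!$ sends the spine $j_!G_t\to t$ to the spine $h_!G_t\to NFG_t$.

(iii) Apply (8) and two-out-of-three to $j_!G_t\to t\to FG_t$.

(iv) Equivalences between Segal objects are detected on edges and corollas, and these lie in the image of $u$.

The functor $u^*$ also carries the Rezk maps to the Rezk maps. So $u^*:\mathrm{Sp}(\Lambda_T)_{\rm Rezk}\to\mathrm{Sp}(\Delta_T)_{\rm Rezk}$ is a left Quillen equivalence. In particular, it reflects Rezk equivalences.

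Next, the functor $X\mapsto X_0$ from $\mathrm{Psh}(\Delta_T)$ to $\mathrm{Psh}(C)$ has a right adjoint. Let $E$ be the value of this adjoint at the subobject classifier. Spines are bijective on colours, so $E$ is a multicategory. The functor $X\mapsto X_0$ preserves monomorphisms, so $E\to1$ is a trivial fibration.

The values true and false give two points of $NE$. They are disjoint because every tree has a root colour. For $a\in\Lambda_T$, the functor $u^*$ sends $NE\times a\to a$ to a trivial fibration, which is a Rezk equivalence by §4. Thus Lemma 1(d) holds for $\Lambda_T$.

Finally, the left adjoint $u^*:\mathrm{Psh}(\Lambda_T)\to\mathrm{Psh}(\Delta_T)$ preserves monomorphisms and weak equivalences. It is a Quillen equivalence by two-out-of-three. ∎

## 6. Algebras: proof of Theorem B

Let $\Theta_T$ be the full subcategory of $T$-algebras on the free algebras $TA_o$. In this section $h:C\to\Theta_T$ is $c\mapsto Tc$. The Segal localization inverts the maps $h_!A_o\to TA_o$.

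On $\Delta_T$, let $S$ be the set of leaf inclusions $\Delta^0[t_n]\to t$, for $t$ of height $n$.

For $0<i\le n$, the inclusion $\{n\}\subset\Lambda^n_i$ is a composite of pushouts of horns $\Lambda^m_j$ with $0<j\le m<n$. For $i<n$, one passes through the spine. For $i=n$, one attaches the cones on the faces of $\partial\Delta^{n-1}$ in order of dimension.

The induction in Proposition 6 therefore shows that $K\mapsto K[V]$ sends all right anodyne maps to $S$-equivalences. These include the spine inclusions and $\{0\}\to J$. So every Rezk equivalence is an $S$-equivalence. By Lemma 1, $\mathrm{Sp}(\Delta_T)_S$ has a presheaf model, which is the localization of $\mathrm{Psh}(\Delta_T)$ at $S$.

The bar resolution of an algebra $(B,b)$ defines a $T$-simplicial object $\mathrm{Bar}\,B$, with
$$(\mathrm{Bar}\,B)_m=T^mB,\quad d_0=\mathrm{id},\quad d_i=T^{i-1}\mu\ \ (0<i<m),\quad d_m=T^{m-1}b,\quad s_i=T^i\eta.$$

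*Claim: $\Delta^0[W]\to\mathrm{Bar}(TW)$ is an $S$-equivalence for every $W\in\mathrm{Psh}(C)$.*

Call an $m$-simplex *special* if it lies in the image of $T^m\eta:T^mW\to T^m(TW)$. Special simplices are preserved by $d_j$ for $j<m$. Since $\eta$ is cartesian, $s_jy$ is special exactly when $y$ is. The face $d_m$ is a bijection from the special $m$-simplices to all $(m-1)$-simplices; write $y\mapsto\hat y$ for its inverse.

Let $X^m$ consist of the simplices of dimension $<m$, the special $m$-simplices, and their degeneracies. Then $X^0=\Delta^0[W]$.

Let $w$ be a special $m$-simplex outside $X^{m-1}$. It is nondegenerate. The face $d_mw$ is nondegenerate, since $d_mw=s_jy$ would give $w=s_j\hat y$. It is not special, since that would give $w=s_{m-1}d_mw$. So $d_mw\notin X^{m-1}$. Conversely, each $(m-1)$-simplex $y\notin X^{m-1}$ is $d_m\hat y$, with $\hat y\notin X^{m-1}$.

Lemma 4 thus applies to $X^{m-1}\subset X^m$ with the horn $\Lambda^m_m$. Together with (1), this proves the claim.

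By genericity, $\mathrm{Hom}(t,\mathrm{Bar}\,B)=\mathrm{Hom}(t_n,B)$, and $t_n$ is an arity. So $u(t)=Tt_n$ defines a functor $u:\Delta_T\to\Theta_T$ with $u^*B=\mathrm{Bar}\,B$. We check the conditions of Lemma 2.

(i) In $\Delta^0[A_o]\to\operatorname{colim}_{c\to A_o}\mathrm{Bar}(Tc)\to\mathrm{Bar}(TA_o)$, the first map and the composite are $S$-equivalences by the claim.

(ii) The functor $u_!$ sends a leaf inclusion to $h_!t_n\to Tt_n$.

(iii) Apply the claim and two-out-of-three to $\Delta^0[t_n]\to t\to\mathrm{Bar}(Tt_n)$.

(iv) Equivalences between Segal objects are detected on the objects $Tc=u(e_c)$.

This gives left Quillen equivalences
$$\mathrm{Sp}(\Theta_T)_{\rm Segal}\longrightarrow\mathrm{Sp}(\Delta_T)_S\longleftarrow\mathrm{Psh}(\Delta_T)_S.$$

Suppose $C$ is direct. Last horns are $S$-equivalences by (1), so fibrant objects fill them. Conversely, let $X$ be a $T$-quasicategory that fills last horns. By the cell decompositions of §4, each $R_tX\to\Delta^n$ is a right fibration. Since $\{n\}\to\Delta^n$ is right anodyne, $\underline{\mathrm{Hom}}(t,X)\to\underline{\mathrm{Hom}}(\Delta^0[t_n],X)$ is a trivial fibration. By Theorem A(3), the cores of these quasi-categories are the derived mapping spaces. So $X$ is $S$-local. ∎

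## 7. Opetopic algebras: proof of Theorem C

### Recollections

We use the following facts from [HL1]. Opetopes form a direct category $\mathbb O$. Write $\mathbb O_{a,b}$ for its full subcategory in dimensions $a$ to $b$.

An $(n+1)$-opetope $\nu$ is a tree with nodes labelled by $n$-opetopes and edges labelled by $(n-1)$-opetopes. Its spine $S[\nu]$ is obtained by gluing its nodes along its edges. If $\mathsf t\nu$ is its target, then
$$\partial\nu=S[\nu]\sqcup_{\partial\mathsf t\nu}\mathsf t\nu.\tag{9}$$

The familial monad $Z^n_k$ on $\mathrm{Psh}(\mathbb O_{n-k,n})$ is the identity below dimension $n$. In dimension $n$ it is given by
$$Z^n_kX(\omega)=\coprod_{\mathsf t\nu=\omega}\mathrm{Hom}(S[\nu],X).$$
An algebra is thus a presheaf with an associative, unital composition of trees of $n$-cells.

The category $\Lambda_{k,n}=\Theta_{Z^n_k}$ consists of the free algebras $he$ on the objects $e\in\mathbb O_{n-k,n}$ and the free algebras $h\nu$ on the spines $S[\nu]$. For $k\ge1$, the $n$-cells of $h\nu$ are the subtrees of $\nu$, with single edges as identities.

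The Rezk localization inverts the spines $h_!S[\nu]\to h\nu$. For $k\ge1$, it also inverts the maps $N\mathfrak J_\psi\to h\psi$ for $\psi\in\mathbb O_{n-1}$. Here $\mathfrak J_\psi$ is the free algebra on an isomorphism between two parallel cells of shape $\psi$.

In [HL3] spines are ordinary colimits rather than homotopy colimits. The two agree. For $k=0$ they are coproducts. For $k\ge1$, a map $h\nu\to he$ sends all nodes but at most one to identities. It follows that each functor $e\mapsto\mathrm{Hom}(\lambda,he)$ is a sum of corepresentable functors, so $h_!$ preserves discrete presheaves.

### Failure for $k\ne1$

By Lemma 1, it suffices to find a trivial fibration that is not a Rezk equivalence. In both cases this will be a fold map $a\sqcup a\to a$ of presheaves, with $a$ representable.

Let $k\ge2$, and take $a=h\varphi$ with $\varphi\in\mathbb O_{n-k}$. This algebra has a single cell, so the only map into it in $\Lambda_{k,n}$ is the identity. Presheaves over $a$ are therefore just sets, and the fold map is a trivial fibration.

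Let $M$ be the algebra with two cells of shape $\varphi$ and no others. Its nerve is Segal, and it is complete because $M$ has no $(n-1)$-cells. Mapping the fold map into this nerve gives the diagonal of a two-element set, which is not a bijection.

Let $k=0$. The free algebra on an opetope without nodes is an initial object $0$ of $\Lambda_{0,n}$. So the set of connected components of a presheaf $X$ is $X(0)$, and monomorphisms are injective on components. Hence $1\sqcup1\to1$ is a trivial fibration, and so is every fold map. Take $a=h\omega$ with $\omega\in\mathbb O_n$. Mapping its fold map into the nerve of the free algebra on two cells of shape $\omega$ again gives a diagonal that is not a bijection.

### Opetopic algebras as multicategories

For $k=0$, Theorem C(2) is Theorem B. From now on let $k\ge1$, and put
$$C=\mathbb O_{n-k,n-1},\qquad C'=\mathbb O_{n-k,n-2},\qquad T=Z^{n-1}_{k-1}.$$
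The monad $T$ is the identity on the sieve $C'$. Call a $T$-graph $G$ *static* if, for each $c\in C'$, its two maps $G_1(c)\to G_0(c)$ are the same bijection.

By (9), static graphs are the same as presheaves on $\mathbb O_{n-k,n}$. Their inclusion into $T$-graphs is restriction along a functor $\pi:\mathbb G\to\mathbb O_{n-k,n}$. This functor sends the edge $c$ to $c$, the corolla $(\mathsf t\omega,\omega)$ to $\omega\in\mathbb O_n$, and the unique corolla at $c\in C'$ to $c$.

Suppose $X\to Y$ is bijective on $C'$. Then lifting an element $S[\omega]\to Y$ of $TY$ to $TX$ amounts to lifting each $(n-1)$-cell of $S[\omega]$ separately. For static $G$, induction on $m$ therefore gives:

(†) The map $G^{(m)}\to G_0$ is bijective on $C'$. The other elements of $G^{(m)}$ are the layered trees of $n$-cells of $G$, of height $m$, that match along $(n-1)$-cells.

By (†), a multicategory structure on a static graph is an associative, unital composition of $n$-cells. So $Z^n_k$-algebras are exactly the static $T$-multicategories.

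If $k=1$, then $C'$ is empty and the trees of §5 are the $(n+1)$-opetopes. So $\Lambda_{1,n}=\Lambda_T$, with the same spines and Rezk maps. Theorem A now completes the proof of Theorem C(1).

### The comparison for $k\ge1$

Let $S$ consist of the spines of $\Delta_T$ and the maps $\Delta^m\otimes e_c\to e_c$ for $c\in C'$. We first observe:

(‡) Suppose a map $X\to Y$ of $T$-simplicial objects is bijective outside $C'$, and is a weak homotopy equivalence $X_\bullet(c)\to Y_\bullet(c)$ for each $c\in C'$. Then it is an $S$-equivalence.

Indeed, the layered trees with root in $C'$ form a sieve $C'\times\Delta$ in $\Delta_T$. The map $X\to Y$ is a pushout, along a monomorphism, of its part supported on this sieve. Localizing $\mathcal P(C'\times\Delta)$ at the maps $c\times\Delta^m\to c$ is objectwise geometric realization, so that part is an $S$-equivalence.

Next we compute $\pi_!G_t$. For any graph $G$, the presheaf $\pi_!G$ agrees with $G$ in dimensions $n-1$ and $n$. At $c\in C'$ it is the geometric realization of the graph $G_1(c)\rightrightarrows G_0(c)$. These formulas hold because they preserve colimits and, by (9), hold naturally on representables.

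For $t$ of height $m$, this realization is the mapping telescope of $t_0(c)\to\dots\to t_m(c)$, which is equivalent to the set $t_m(c)$. So $\pi_!G_t$ is discrete. It is therefore the ordinary reflection of $G_t$ into static graphs.

If the root of $t$ is $c\in C'$, this reflection is $c$. Otherwise it is $S[\nu]$ by (†), where $\nu$ is the tree formed by the colours and operations of $G_t$ of sorts outside $C'$.

Reflection into static multicategories thus defines a functor $u:\Delta_T\to\Lambda_{k,n}$, with $u(t)=hc$ or $h\nu$ respectively. It satisfies $uj=h\pi$ and $u^*NM=M$. We check the conditions of Lemma 2 for $S$ and the spines of $\Lambda_{k,n}$.

(i) In $M=h\nu$, let $Q$ consist of the identities and the nodes of $\nu$. Then $u^*h_!S[\nu]=\langle Q\rangle$. Indeed, $u^*h_!G$ is given by (6) outside $C'$, and is constant at $G(c)$ for $c\in C'$. This follows by taking colimits from the case of representable $G$.

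A subtree with at least one node is uniquely its root node together with a subtree above each input. This is hypothesis (a) of Lemma 8. For (b), let $B^l$ consist of all cells with sort in $C'$, and all edges above which $\nu$ has height at most $l$. So $\langle Q\rangle\to h\nu$ is a Segal equivalence.

(ii) The functor $u_!$ sends $j_!G_t\to t$ to $h_!\pi_!G_t\to u(t)$. By the computation above, this is a spine or an equivalence. It sends $\Delta^m\otimes e_c\to e_c$ to an identity.

(iii) If the root of $t$ lies in $C'$, then $t\to u^*u(t)$ belongs to $S$. Otherwise, the telescope computation shows that $I^m[t]\to\langle Q\rangle$ satisfies (‡). By (i), the composite $I^m[t]\to h\nu$ is an $S$-equivalence. Hence so is $t\to h\nu$.

(iv) Equivalences between Segal objects are detected on the objects $he$, and these lie in the image of $u$.

It remains to compare the completeness conditions. For $\psi\in\mathbb O_{n-1}$, the map $J\otimes e_\psi\to\mathfrak J_\psi$ is bijective outside $C'$. At $c\in C'$ it is the projection $J\times\psi(c)\to\psi(c)$. So it is an $S$-equivalence by (‡). For $c\in C'$, the map $J\otimes e_c\to e_c$ is already an $S$-equivalence by (‡).

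Lemmas 2 and 1 therefore give left Quillen equivalences
$$\mathrm{Sp}(\Lambda_{k,n})_{\rm Rezk}\xrightarrow{\ u^*\ }\mathrm{Sp}(\Delta_T)_{{\rm Rezk}\,\cup\, S}\xleftarrow{\ \rm disc\ }\mathrm{Psh}(\Delta_T)_S .$$

For $c\in C'$ we have $\underline{\mathrm{Hom}}(e_c,X)=X_\bullet(c)$. So a $T$-quasicategory $X$ is $S$-local exactly when
$$\operatorname{core}X_\bullet(c)\to\operatorname{core}\mathrm{Fun}(\Delta^m,X_\bullet(c))$$
is an equivalence for all $m$ and all $c\in C'$. This holds exactly when each such $X_\bullet(c)$ is a Kan complex, which proves Theorem C(2). ∎

## References

- [Ar] D. Ara, *Higher quasi-categories vs higher Rezk spaces*, J. K-Theory 14 (2014).
- [Be] T. Beke, *Sheafifiable homotopy model categories*, Math. Proc. Cambridge Philos. Soc. 129 (2000).
- [BLR] T. Blom, F. Loubaton, J. Ruit, *Day convolution for algebraic patterns*, arXiv:2603.29815.
- [CH] H. Chu, R. Haugseng, *Enriched ∞-operads*, Adv. Math. 361 (2020).
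- [CHH] H. Chu, R. Haugseng, G. Heuts, *Two models for the homotopy theory of ∞-operads*, J. Topol. 11 (2018).
- [Ci] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).
- [CM] D.-C. Cisinski, I. Moerdijk, *Dendroidal Segal spaces and ∞-operads*, J. Topol. 6 (2013).
- [Du] D. Dugger, *Replacing model categories with simplicial ones*, Trans. Amer. Math. Soc. 353 (2001).
- [FL] S. Fujii, S. Lack, *Nerves of generalized multicategories*, arXiv:2512.05232.
- [HÜ] R. Haderi, Ö. Ünlü, *Simplicial lists in operad theory I*, arXiv:2405.10072.
- [He] G. Heuts, *Algebras over infinity-operads*, arXiv:1110.1776.
- [HL1] C. Ho Thanh, C. Leena Subramaniam, *Opetopic algebras I: Algebraic structures on opetopic sets*, arXiv:1911.00907.
- [HL3] C. Ho Thanh, C. Leena Subramaniam, *Opetopic algebras III: Presheaf models of homotopy-coherent opetopic algebras*, arXiv:2001.07924.
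- [Ho] M. Hovey, *Model Categories*, Amer. Math. Soc., 1999.
- [JT] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
- [LS] C. Leena Subramaniam, *From dependent type theory to higher algebraic structures*, thesis, arXiv:2110.02804.
- [Le] T. Leinster, *Higher Operads, Higher Categories*, Cambridge Univ. Press, 2004.
- [Lu] J. Lurie, *Higher Topos Theory*, Princeton Univ. Press, 2009.
- [We] M. Weber, *Familial 2-functors and parametric right adjoints*, Theory Appl. Categ. 18 (2007).
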